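\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bd}{\mathbf{d}}

\title{Coded Caching of Correlated Files\\ for Any Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A server with $N$ \textit{correlated} files and $K$ cache-equipped users is considered. Every subset of the files has a block of bits in common, whose length depends only on the size of the subset. Under uncoded placement, a lower bound on the delivery rate is known for the case in which every block belongs to exactly $r$ files. When several users may ask for the same file, this bound has been attained only for special parameters, and in general only to within a factor of two.

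First, \textit{centralized caching} is studied, and this gap is closed. The blocks are labeled by products of linear forms, so that each group of users with a common request is described by a single linear form. Group-based delivery, originally designed for independent files, then applies to overlapping files. The resulting scheme is shown to be optimal under uncoded placement for all $N$, $K$, cache capacities, block lengths and numbers of distinct requests. The same method gives the optimal worst-case rate under uncoded placement when every user asks for at least half of a library of independent files. Next, \textit{decentralized caching} with distinct cache capacities is studied, and the minimum delivery rate for the standard random placement is determined for every demand vector.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the coded caching model of Maddah-Ali and Niesen \cite{MAN}, a server holds $N$ files of $F$ bits and serves $K$ users over a shared link. The caches of the users are filled in a \textit{placement phase}, before the requests are known. In the \textit{delivery phase} the server broadcasts one message, from which every user must recover the file it has asked for. The length of this message, divided by $F$, is the \textit{delivery rate}. A placement is \textit{uncoded} if each cache stores a subset of the bits of the library.

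When users outnumber files, requests must repeat. Amiri, Yang and G\"und\"uz \cite{AYG} exploited this with their group-based centralized (GBC) scheme, for the case in which every bit is cached by one user. Users with a common request form a group. The pieces cached by consecutive members of a group are linked by a chain of XORs, after which a single XOR between two representatives completes the exchange between two groups. The rate does not depend on the sizes of the groups. Yu, Maddah-Ali and Avestimehr \cite{YMA} then treated all cache capacities. If each user stores a fraction $t/K$ of the library, with $t$ an integer, and $s$ distinct files are requested, their rate is
\begin{equation}\label{eq:YMA}
\sum_{j=1}^{s}\binom{K-j}{t}\Big/\binom{K}{t}.
\end{equation}
This is optimal under uncoded placement \cite{YMA} (see also \cite{WTP}).

These results assume independent files. Libraries of video versions or software releases overlap heavily, and caching of \textit{correlated} files has been studied in \cite{Hassanzadeh,YangGunduz,WTJC}. In the model of Yang and G\"und\"uz \cite{YangGunduz}, each subset of the files has its own common block. Wan, Tuninetti, Ji and Caire \cite{WTJC} considered the case in which each block lies in exactly $r$ files, and proved a counterpart of \eqref{eq:YMA} as a lower bound. They attained it when all requests are distinct, and in several other cases listed in Section~\ref{sec:model}. For general demands they obtained a gap of a factor of two. To the best of our knowledge, the optimal rate has remained open, even under uncoded placement. The difficulty lies in the repeated requests: a block is wanted by up to $r$ groups at once, and the delivery must exploit both the overlap of the files and the coincidence of the requests.

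A related gap exists in \textit{decentralized} caching \cite{MANdec}, where the users fill their caches independently at random. For equal caches and independent files, the optimal delivery is known \cite{YMA}. For distinct cache capacities, the multicast messages combine pieces of different lengths. Zero-padding is used in \cite{Wang}, and group-based delivery is applied in \cite{AYG2} to the bits cached by a single user, which lowers the rate when $K>N$.

In this paper we extend the group-based idea of \cite{AYG} to both problems. We attach a linear form $\ell_i$ to file $i$, and the product $\prod_{i\in S}\ell_i$ to the block shared by the files in $S$. With the right number of variables, these products form a basis of the homogeneous polynomials of their degree, and a request for file $i$ becomes a request for the multiples of $\ell_i$. Each group is thus described by one linear form, as it is when the files are independent. Chains inside the groups and exchanges between their representatives are then sufficient. We call the result the \textit{polynomial group-based} (PGB) scheme.

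The contributions of this paper are the following.
\begin{enumerate}[label=\arabic*)]
\item In the centralized setting, we determine the optimal worst-case and average delivery rates under uncoded placement for the general model of \cite{YangGunduz} (Theorem~\ref{thm:central}). In particular, the lower bound of \cite{WTJC} is tight for all parameters (Corollary~\ref{cor:single}).
\item For independent files and $L\ge N/2$ requests per user, we determine the optimal worst-case rate under uncoded placement for any number of users (Theorem~\ref{thm:multi}).
\item In the decentralized setting with distinct cache capacities, we determine the minimum delivery rate for every demand vector (Theorem~\ref{thm:dec}). We are not aware of such a result for $K>N$ even when the files are independent.
\end{enumerate}

Several ingredients are not ours. The groups and chains come from \cite{AYG}, and the placement and the form of the multicast messages from \cite{MAN}. The linear dependence among these messages was found in \cite{YMA}, and extended to requests for linear combinations of files in \cite{WSJTC}. The operator $\delta$ of Appendix~\ref{app:scheme} is the classical Koszul differential \cite[Ch.~17]{Eisenbud}, and Lemma~\ref{lem:basis} is a standard fact about star configurations \cite{Star}. Reed--Muller codes have recently been used for a different problem, caching with inactive users \cite{Tuninetti}. Our lower bounds follow \cite{WTP,YMA,WTJC}. What is new is the polynomial labeling of the library and the delivery schemes that it yields. All proofs are given in full.

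Section~\ref{sec:model} describes the model and the earlier results. Sections~\ref{sec:central} and~\ref{sec:dec} treat the centralized and decentralized settings, each with an example, a rate analysis and a comparison with earlier schemes. Section~\ref{sec:concl} concludes, and the proofs are collected in the appendices.

\textit{Notations:} We write $[i:j]=\{i,\dots,j\}$, and $\oplus$ for bitwise XOR. We set $\binom{a}{b}=0$ if $b<0$ or $b>a$. For sets of users $V'$ and $V$, we write $V'\preceq V$ if there is a bijection $\varphi:V\to V'$ with $\varphi(k)\le k$ for all $k\in V$.

\section{System Model and Previous Results}\label{sec:model}
The library consists of independent, uniformly distributed \textit{blocks} $B_S$, one for each nonempty $S\subseteq[1:N]$. A block with $|S|=r$ is said to be of \textit{level} $r$, and has $\lambda_rF$ bits, where $\lambda_r\ge0$. The $i$-th file is
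\begin{equation}
W_i=(B_S:\ i\in S).
\end{equation}
We normalize so that $\sum_r\binom{N-1}{r-1}\lambda_r=1$. Each file then has $F$ bits, and the library has $\Lambda F$ bits, where $\Lambda=\sum_r\binom{N}{r}\lambda_r$. Independent files correspond to $\lambda_1=1$. User $k\in[1:K]$ requests $W_{d_k}$, and $\bd=(d_1,\dots,d_K)$ is the demand vector. Its \textit{type} $s$ is the number of its distinct entries.

\textbf{Definition.} A \textit{code with uncoded placement} consists of
\begin{enumerate}[label=\roman*.]
\item for each user $k$, a set $Z_k$ of at most $MF$ bits of the library, whose positions do not depend on $\bd$;
\item for each $\bd$, an arbitrary function that maps the library to a message $X$ of at most $R(\bd)F$ bits;
\item for each user $k$, a function that estimates $W_{d_k}$ from $(Z_k,X,\bd)$.
\end{enumerate}
Its error probability $P_e$ is the maximum over $\bd$ of the probability that some user decodes incorrectly.

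\textbf{Definition.} A distribution of $\bd$ is \textit{symmetric} if it is invariant under permutations of the users and under permutations of the files. We denote by $\pi_s$ the probability of type $s$. The optimal average rate $R^{\rm C}(M)$ is the infimum of the values of $\mathbb{E}[R(\bd)]$ that can be achieved with $P_e\to0$ as $F\to\infty$. The optimal worst-case rate is defined in the same way, with $\max_{\bd}R(\bd)$.

Independent uniform requests are symmetric, and so is the uniform distribution on the demands of one type. For integers $t\in[0:K]$, define
\begin{equation}\label{eq:rho}
\rho_{r,s}(t)\triangleq\sum_{j=1}^{s}\binom{N-j}{r-1}\frac{\binom{K-j}{t}}{\binom{K}{t}},
\end{equation}
and extend $\rho_{r,s}$ to the interval $[0,K]$ by linear interpolation.

The closest previous results are those of \cite{WTJC}. They concern a library with a single level $r$, so that $\Lambda=N/r$, and demands that are uniform over type $s$. It is shown there that
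\begin{equation}\label{eq:WTJC}
R^{\rm C}(M)\ \ge\ \rho_{r,s}(t)\Big/\binom{N-1}{r-1},\qquad t=\frac{KrM}{N},
\end{equation}
and that equality holds in the following cases.
\begin{enumerate}[label=\bfseries Case \arabic*:,align=left]
\item All requests are distinct ($s=K$), or there are few groups ($s\le4$).
\item The level is extreme: $r\in\{1,2,N-1,N\}$.
\item The cache capacity is extreme: $t\le2$ or $t\ge K-1$.
\end{enumerate}
In the remaining cases, a second scheme of \cite{WTJC} is within a factor of two of the optimum. Hence, for $K>N\ge5$ and $3\le r\le N-2$, these results leave the worst-case rate undetermined for all $2<t<K-1$.

\section{Centralized Coded Caching}\label{sec:central}
We begin with a small example that contains the three kinds of transmissions used by the general scheme.

\begin{exmp}\label{ex:central}
Let $N=3$, $K=5$ and $M=3/10$, with blocks of level $2$ only. Write $A=B_{\{1,2\}}$, $B=B_{\{1,3\}}$ and $C=B_{\{2,3\}}$, so that the files are $(A,B)$, $(A,C)$ and $(B,C)$. Each block is cut into five pieces of $F/10$ bits, and user $k$ stores $A_k,B_k,C_k$. Let $\bd=(1,1,2,2,3)$. The groups are $\{1,2\}$, $\{3,4\}$ and $\{5\}$.

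Attach the binary forms $x$, $y$ and $x+y$ to the three files. The blocks $A,B,C$ are then labeled by $xy$, $x^2+xy$ and $xy+y^2$. Let $w_k$ be the linear map that sends these labels to $A_k,B_k,C_k$. Thus $w_k(xy)=A_k$, $w_k(x^2)=A_k\oplus B_k$ and $w_k(y^2)=A_k\oplus C_k$.
\begin{enumerate}[label=\bfseries Part \arabic*:,align=left]
\item The members of each group are chained, as in \cite{AYG}. The server sends $A_1\oplus A_2$ and $A_3\oplus A_4$, and the same XORs for $B$ and $C$.
\item The form of the third group is the sum of the first two, so user $5$ is chained to users $1$ and $3$ together. The server sends $A_1\oplus A_3\oplus A_5$, and the same XOR for $B$ and $C$.
\item The representatives $1$ and $3$ exchange $w_3(xf)\oplus w_1(yf)$ for $f=x$ and $f=y$. These are $A_3\oplus B_3\oplus A_1$ and $A_3\oplus A_1\oplus C_1$.
\end{enumerate}
From Part 3, user $1$ finds $A_3,B_3$ and user $3$ finds $A_1,C_1$. Parts 1 and 2 give them their remaining pieces. Users $2$ and $4$ first learn the cache of their representative from Part 1, and then do the same. User $5$ learns $A_1\oplus A_3$ from Part 2, hence $B_3$ and $C_1$ from Part 3, and then the rest of $B$ and $C$. The server has sent $11$ pieces, so the rate is $11/10$, which meets \eqref{eq:WTJC}. Delivering each block separately takes $12$ pieces, and applying GBC to the files without regard to their overlap takes $18$.
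\qed
\end{exmp}

\subsection{Polynomial Group-Based (PGB) Coded Caching}\label{sec:scheme}
Each level is handled separately, so fix $r$ and an integer $t\in[0:K]$. As in \cite{MAN}, every block of level $r$ is split into equal pieces $B_{S,V}$, indexed by the sets $V$ of $t$ users, and $B_{S,V}$ is stored by the users in $V$. Let $\FF$ be a finite field of characteristic $2$ with at least $N$ elements. The pieces are strings over $\FF$ and are processed symbol by symbol, so we describe the scheme as if each were a single symbol.

\textit{Labels.} Put $n\triangleq N-r+1$. Let $\mathcal P_m$ be the space of homogeneous polynomials of degree $m$ in $x_1,\dots,x_n$ over $\FF$. Choose distinct $\alpha_1,\dots,\alpha_N\in\FF$ and set
\begin{equation}
\ell_i\triangleq\sum_{a=1}^{n}\alpha_i^{a-1}x_a,\qquad \ell_S\triangleq\prod_{i\in S}\ell_i .
\end{equation}
Any $n$ of the forms $\ell_i$ are linearly independent, since their coefficients form a Vandermonde matrix. This is the only property that we use.

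\begin{lemma}\label{lem:basis}
The products $\ell_S$ with $|S|=r$ form a basis of $\mathcal P_r$.
\end{lemma}

Let $e_1,\dots,e_K$ be commuting variables that satisfy $e_k^2=0$, and write $e_V=\prod_{k\in V}e_k$. By Lemma~\ref{lem:basis}, there is a unique $\FF$-linear map $w$ on the span of $\{fe_V: f\in\mathcal P_r,\ |V|=t\}$ such that
\begin{equation}\label{eq:w}
w(\ell_Se_V)=B_{S,V}.
\end{equation}
Each value $w(fe_V)$ is a linear combination of pieces stored by the users in $V$.

\textit{Groups and chains.} Group the users by their requests, and let $u_1<u_2<\dots<u_s$ be the first members of the groups. Put $\bar s=\min\{s,n\}$, and call $u_1,\dots,u_{\bar s}$ the \textit{leaders}. The forms $y_j\triangleq\ell_{d_{u_j}}$, $j\in[1:\bar s]$, are independent. Complete them to a basis $y_1,\dots,y_n$ of $\mathcal P_1$. Every other user is linked to earlier users as follows:
\begin{equation}\label{eq:g}
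g_k\triangleq
\begin{cases}
e_k, & \text{if $k$ is a leader},\\
e_k+e_{k'}, & \text{if $k'$ immediately precedes $k$ in its group},\\
e_k+\sum_{i=1}^{n}c_ie_{u_i}, & \text{if $k=u_j$ with $j>n$, and }\ell_{d_k}=\sum_{i=1}^n c_iy_i .
\end{cases}
\end{equation}
The second line is the chain of \cite{AYG}, and the third is Part 2 of Example~\ref{ex:central}. Write $g_V=\prod_{k\in V}g_k$. The transmissions are given in Algorithm~\ref{alg:delivery}. Its input $\mathcal V$ is a family of $t$-sets of users, which in this section is the family of all $t$-sets.

\begin{algorithm}
\caption{Delivery Phase of the PGB Scheme (level $r$, family $\mathcal V$)}
\label{alg:delivery}
\begin{algorithmic}[1]
\State form the groups, and compute $y_1,\dots,y_n$ and $g_1,\dots,g_K$
\For{$j=1,\dots,\bar s$}
\For{$V\in\mathcal V$ with $V\cap\{u_1,\dots,u_j\}=\emptyset$}
\For{each monomial $f$ of degree $r-1$ in $y_j,\dots,y_n$}
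\State send $\displaystyle X_{j,V,f}=w(y_jf\,g_V)+\sum_{j<i\le\bar s:\ u_i\in V}w\big(y_if\,g_{(V\setminus\{u_i\})\cup\{u_j\}}\big)$
\EndFor
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Delivery Rate Analysis}
We state the performance of Algorithm~\ref{alg:delivery} in a form that also covers Section~\ref{sec:dec}. Call $\mathcal V$ \textit{monotone} if $V'\in\mathcal V$ and $V'\preceq V$ imply $V\in\mathcal V$.

\begin{lemma}\label{lem:delivery}
Let $\mathcal V$ be a monotone family of $t$-sets of users. Suppose that $B_{S,V}$ is a symbol stored by the users in $V$ if $V\in\mathcal V$, and that $B_{S,V}=0$ otherwise. Then Algorithm~\ref{alg:delivery} allows every user $k$ to recover all $B_{S,V}$ with $d_k\in S$, and the number of symbols it sends is
\begin{equation}\label{eq:count}
\sum_{j=1}^{s}\binom{N-j}{r-1}\,\big|\{V\in\mathcal V:\ V\cap\{u_1,\dots,u_j\}=\emptyset\}\big| .
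\end{equation}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:scheme}. For the family of all $t$-sets, \eqref{eq:count} gives the rate $\lambda_r\rho_{r,s}(t)$. It remains to divide the cache among the levels. The next theorem, proved in Appendix~\ref{app:central}, shows that nothing better is possible.

\begin{theorem}\label{thm:central}
For all $N$, $K$, $\lambda_1,\dots,\lambda_N$, all $M\in[0,\Lambda]$, and every symmetric demand distribution, the optimal average rate under uncoded placement is
\begin{equation}\label{eq:main}
R^{\rm C}(M)=\min\left\{\sum_{r=1}^{N}\lambda_r\sum_{s}\pi_s\,\rho_{r,s}(t_r)\ :\ t_r\in[0,K],\ \ \sum_{r=1}^{N}\binom{N}{r}\lambda_rt_r\le KM\right\}.
\end{equation}
The optimal worst-case rate is given by the same expression with $\pi_{\min\{N,K\}}=1$. Both are achieved by the PGB scheme.
\end{theorem}

\begin{remark}
Let $r=t=1$, and number the files so that $d_{u_j}=j$. If $V=\{k\}$ and $k$ is not a leader, the transmitted symbol is $B_{\{j\},\{k\}}\oplus B_{\{j\},\{k'\}}$. If $V=\{u_i\}$, it is $B_{\{j\},\{u_i\}}\oplus B_{\{i\},\{u_j\}}$. These are the chains and the inter-group XORs of GBC \cite{AYG}. As in that scheme, the rate of the PGB scheme depends on the number of groups but not on their sizes.
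\end{remark}

\subsection{Comparison with the State-of-the-Art}
For a single level, Theorem~\ref{thm:central} removes all the restrictions in Cases 1--3.

\begin{corollary}\label{cor:single}
The bound \eqref{eq:WTJC} holds with equality for all $N$, $K$, $r$, $s$ and $M$. One placement is optimal for all demand types simultaneously.
\end{corollary}
\begin{proof}
With a single level we have $\lambda_r=1/\binom{N-1}{r-1}$, and the constraint in \eqref{eq:main} reads $t_r\le KrM/N$. Since $\rho_{r,s}$ is nonincreasing, $t_r=KrM/N$ is optimal for every $s$.
\end{proof}

The smallest system outside Cases 1--3 has $N=s=5$, $K=6$ and $r=3$. At $t=3$, that is, at $M=5/6$, its optimal rate is $(6\cdot10+3\cdot4+1\cdot1)/120=73/120$.

Table~\ref{tab:compare} shows a larger system, again outside Cases 1--3. It includes two simpler deliveries for the same placement. The first delivers each block separately, at the rate $\Lambda(1-t/K)$. The second ignores the overlap of the files and has the rate \eqref{eq:YMA}. At $M=1$, the PGB scheme improves on the better of the two by about $29\%$.

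\begin{table}[!t]
\centering
\caption{Worst-case delivery rates for $N=10$, $K=20$ and $r=4$}
\label{tab:compare}
\begin{tabular}{ccccc}
\hline
$M$ & $t$ & Blocks sent separately & Overlap ignored & PGB (optimal)\\
\hline
$1/2$ & $4$ & $2.000$ & $3.148$ & $1.560$\\
$1$ & $8$ & $1.500$ & $1.333$ & $0.944$\\
$3/2$ & $12$ & $1.000$ & $0.615$ & $0.523$\\
\hline
\end{tabular}
\end{table}

Demands also overlap when the files are independent but each user asks for $L$ of them. The optimal rate of this problem under uncoded placement is known for $N\ge KL$ \cite{Parrinello}. For smaller libraries, general schemes and constant-factor guarantees are given in \cite{Sengupta,WeiUlukus}, and some instances are improved in \cite{WTJC}. Labeling by polynomials in one variable settles the case $L\ge N/2$, as we prove in Appendix~\ref{app:multi}.

\begin{theorem}\label{thm:multi}
Suppose that the $N$ files are independent, and that each of $K\ge2$ users requests $L$ of them, where $L\le N\le2L$. The optimal worst-case rate under uncoded placement is the piecewise linear function through the points
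\begin{equation}\label{eq:multi}
(M,R)=\left(\frac{Nt}{K},\ \ L\,\frac{K-t}{K}+(N-L)\,\frac{(K-t)(K-t-1)}{K(K-1)}\right),\qquad t\in[0:K].
\end{equation}
\end{theorem}

\section{Decentralized Coded Caching}\label{sec:dec}
We return to one request per user, and now allow the cache capacities to differ. User $k$ has capacity $\mu_k\Lambda F$ bits. Independently of the other users, it stores a uniformly random fraction $\mu_k$ of the bits of each block \cite{MANdec,Wang}. We number the users so that
\begin{equation}
0\le\mu_1\le\mu_2\le\dots\le\mu_K\le1 .
\end{equation}
As usual, the positions of the cached bits are known to everyone in the delivery phase, and the error probability is averaged over the placement. Let $R^{\rm D}(\bd)$ be the infimum of the rates achievable for the demand $\bd$ with this placement.

Let $B_{S,V}$ consist of the bits of $B_S$ that are stored by exactly the users in $V$. For large $F$, these make up a fraction of the block close to
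\begin{equation}\label{eq:pV}
p_V\triangleq\prod_{k\in V}\mu_k\prod_{k\notin V}(1-\mu_k).
\end{equation}
In the following example, the arguments of an XOR are padded with zeros to a common length.

\begin{exmp}\label{ex:dec}
Consider two independent files $A$ and $B$, and three users with $(\mu_1,\mu_2,\mu_3)=(1/4,1/4,3/4)$. Users $1$ and $2$ request $A$, and user $3$ requests $B$. In units of $F/64$ bits, the pieces indexed by $\emptyset,\{1\},\{2\},\{3\}$ have lengths $9,3,3,27$, and those indexed by $\{1,2\},\{1,3\},\{2,3\}$ have lengths $1,9,9$.
\begin{enumerate}[label=\bfseries Part \arabic*:,align=left]
\item The server sends $A_\emptyset$ and $B_\emptyset$, which takes $18$ units.
\item It sends the chains $A_1\oplus A_2$ and $B_1\oplus B_2$, and the exchange $A_3\oplus B_1$ between the leaders $1$ and $3$. This takes $3+3+27=33$ units.
\item It sends $A_{23}\oplus A_{13}\oplus B_{12}$, which takes $9$ units.
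\end{enumerate}
All users can decode, and the rate is $60/64=15/16$. A zero-padded version of the scheme of \cite{YMA} would send $A_3\oplus B_2$ in place of $B_1\oplus B_2$, for a rate of $21/16$. The two choices carry the same information, but the chain is shorter.
\qed
\end{exmp}

\subsection{Decentralized PGB Scheme}
Fix a small $\varepsilon>0$. For each level $r$, pad every piece $B_{S,V}$ with zeros to
\begin{equation}\label{eq:mV}
m_{r,V}\triangleq\left\lceil\frac{(\lambda_rp_V+\varepsilon)F}{\log_2|\FF|}\right\rceil
\end{equation}
symbols, and declare an error if some piece is longer. For each $r$, $t$ and $i\ge1$, the server runs Algorithm~\ref{alg:delivery} on the $i$-th symbols of the pieces, with the family
\begin{equation}\label{eq:family}
\mathcal V_{r,t,i}\triangleq\{V:\ |V|=t,\ m_{r,V}\ge i\}.
\end{equation}
Because of the numbering of the users, $u_j$ has the smallest cache in its group, and every link in \eqref{eq:g} points to users whose caches are no larger. This is why the chains never lengthen a message.

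\subsection{Delivery Rate Analysis}
Define
\begin{equation}
\beta_j\triangleq\sum_{r=1}^N\lambda_r\binom{N-j}{r-1}.
\end{equation}
Thus $\beta_jF$ is the number of bits of a file that lie in none of $j-1$ other given files. The following theorem is proved in Appendix~\ref{app:dec}.

\begin{theorem}\label{thm:dec}
Let $\bd$ be any demand vector, and let $u_1<\dots<u_s$ be the first members of its groups. Then
\begin{equation}\label{eq:dec}
R^{\rm D}(\bd)=\sum_{j=1}^{s}\beta_j\prod_{i=1}^{j}(1-\mu_{u_i}),
\end{equation}
and this rate is achieved by the decentralized PGB scheme.
\end{theorem}

\begin{remark}
Only the smallest cache in each group appears in \eqref{eq:dec}. Any number of users with caches at least as large can join a group at no cost.
\end{remark}

\subsection{Comparison with the State-of-the-Art}
Earlier results for distinct cache capacities concern the worst case, which follows from Theorem~\ref{thm:dec}.

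\begin{corollary}\label{cor:dec}
The optimal worst-case rate for the random placement is
\begin{equation}\label{eq:decworst}
\max_{\bd}R^{\rm D}(\bd)=\sum_{j=1}^{\min\{N,K\}}\beta_j\prod_{i=1}^{j}(1-\mu_i).
\end{equation}
\end{corollary}
\begin{proof}
We always have $s\le\min\{N,K\}$ and $u_i\ge i$, so \eqref{eq:dec} is at most the stated value. Equality holds when the first $\min\{N,K\}$ users request distinct files.
\end{proof}

For independent files, $\beta_j=1$ for all $j\le N$. The zero-padded coded delivery of \cite{Wang} has the rate $\sum_{j=1}^{K}\prod_{i\le j}(1-\mu_i)$, which \cite{AYG2} reduces when $K>N$. Corollary~\ref{cor:dec} shows that all the terms with $j>N$ can be removed, and that no further reduction is possible with this placement. For independent files and equal caches, \eqref{eq:dec} becomes the decentralized rate of \cite{YMA}.

\section{Conclusion}\label{sec:concl}
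We have determined the optimal delivery rate under uncoded placement for libraries in which every subset of the files shares a block whose length depends only on the size of the subset. Labeling the blocks by products of linear forms reduces each group of users to one linear form, and the chains of group-based delivery then apply to overlapping files. The same labeling, with chains directed toward the smaller caches, gives the optimal delivery for random placement with distinct cache capacities. A variant in one variable handles users that request at least half of the library.

Our converses assume uncoded placement, and coded placement is known to help for small caches even when the files are independent. Theorem~\ref{thm:dec} optimizes the delivery for the standard random placement, and not the placement itself. Coded placement for correlated files, and multiple requests with $2L<N<KL$, are not settled here.

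\appendices

\section{Proofs of Lemmas \ref{lem:basis} and \ref{lem:delivery}}\label{app:scheme}
\textit{Proof of Lemma~\ref{lem:basis}.} Fix $S$ with $|S|=r$. The $N-r=n-1$ forms $\ell_i$ with $i\notin S$ have a common zero $z_S\in\FF^n\setminus\{0\}$. No other form vanishes at $z_S$, because any $n$ of the forms are independent. Hence $\ell_S(z_S)\ne0$. Any other $r$-set $S'$ contains an index outside $S$, so $\ell_{S'}(z_S)=0$. The $\binom Nr$ products are therefore linearly independent. They form a basis, since $\dim\mathcal P_r=\binom{n+r-1}{r}=\binom Nr$. \qed

\textit{Proof of Lemma~\ref{lem:delivery}.} The number of monomials of degree $r-1$ in the $n-j+1$ variables $y_j,\dots,y_n$ is $\binom{n-j+r-1}{r-1}=\binom{N-j}{r-1}$. This binomial coefficient is zero for $j>n$. Thus the algorithm sends the number of symbols stated in \eqref{eq:count}. If $t=K$, there is nothing to recover, so let $t<K$.

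We work in the commutative ring $\FF[x_1,\dots,x_n,e_1,\dots,e_K]/(e_1^2,\dots,e_K^2)$. For polynomials $f$ in $x_1,\dots,x_n$ and sets $T$ of users, define the linear operator
\begin{equation}\label{eq:delta}
\delta(fe_T)\triangleq\sum_{k\in T}\ell_{d_k}f\,e_{T\setminus\{k\}} .
\end{equation}
In other words, $\delta=\sum_k\ell_{d_k}\,\partial/\partial e_k$. In characteristic $2$, the derivative $\partial/\partial e_k$ is well defined modulo $e_k^2$, so $\delta$ satisfies the product rule. Moreover $\delta^2=0$, because every term of $\delta(\delta(fe_T))$ occurs twice.

The definition \eqref{eq:g} gives $\delta(g_{u_j})=y_j$ for the leaders, and $\delta(g_k)=0$ for all the other users. Consequently,
\begin{equation}\label{eq:deltag}
\delta(fg_T)=\sum_{j\le\bar s:\ u_j\in T}y_jf\,g_{T\setminus\{u_j\}} .
\end{equation}
For $f\in\mathcal P_{r-1}$ and $|T|=t+1$, put $Y(f,T)\triangleq w(\delta(fg_T))$. By \eqref{eq:deltag}, if $V$ avoids $u_1,\dots,u_j$, then the expression $X_{j,V,f}$ in Algorithm~\ref{alg:delivery} equals $Y(f,V\cup\{u_j\})$.

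\textit{Step 1: $X_{j,V,f}=0$ if $V\notin\mathcal V$.} Each $g_k$ involves only variables $e_{k'}$ with $k'\le k$. Hence $g_V$ is a linear combination of monomials $e_{V'}$ with $V'\preceq V$. If $V\notin\mathcal V$, none of these sets $V'$ is in $\mathcal V$, by monotonicity. Therefore
\begin{equation}\label{eq:zero}
w(hg_V)=0\qquad\text{for all }h\in\mathcal P_r\text{ and }V\notin\mathcal V .
\end{equation}
For $i>j$ with $u_i\in V$, we have $(V\setminus\{u_i\})\cup\{u_j\}\preceq V$, so this set is not in $\mathcal V$ either. By \eqref{eq:zero}, every term of $X_{j,V,f}$ vanishes.

\textit{Step 2: every $Y(f,T)$ is a linear combination of the transmitted symbols.} If $T$ contains no leader, then $Y(f,T)=0$ by \eqref{eq:deltag}. Otherwise, let $j$ be the least index with $u_j\in T$. We use induction on $j$. By linearity, we may assume that $f$ is a monomial in $y_1,\dots,y_n$.

Suppose first that $f$ involves only $y_j,\dots,y_n$, as it always does when $j=1$. Then $Y(f,T)=X_{j,T\setminus\{u_j\},f}$, which is either transmitted or zero by Step 1.

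Otherwise $f=y_if'$ for some $i<j$, and $u_i\notin T$. By \eqref{eq:deltag},
\begin{equation}
\delta\big(f'g_{T\cup\{u_i\}}\big)=fg_T+\sum_{a\le\bar s:\ u_a\in T}y_af'\,g_{(T\setminus\{u_a\})\cup\{u_i\}} .
\end{equation}
Apply $\delta$ and then $w$ to both sides. Since $\delta^2=0$, we obtain
\begin{equation}
Y(f,T)=\sum_{a\le\bar s:\ u_a\in T}Y\big(y_af',\,(T\setminus\{u_a\})\cup\{u_i\}\big).
\end{equation}
The least leader index in each set on the right is $i<j$, so the induction hypothesis applies. The coefficients found in this way do not depend on the contents of the library, and are thus known to the users.

\textit{Step 3: decoding.} The substitution \eqref{eq:g} is triangular with unit diagonal, so each $e_k$ is a linear combination of $g_1,\dots,g_K$. Also $g_k^2=0$, as squaring is additive in characteristic $2$. Hence each $e_T$ is a linear combination of products $g_{T'}$ with $|T'|=|T|$. By Step 2, every user can compute $w(\delta(fe_T))$ for all $f\in\mathcal P_{r-1}$ and all $|T|=t+1$.

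Consider user $k$ and a piece $B_{S,V}$ with $d_k\in S$ and $k\notin V$. Take $f=\ell_{S\setminus\{d_k\}}$ and $T=V\cup\{k\}$. By \eqref{eq:w} and \eqref{eq:delta},
\begin{equation}
w(\delta(fe_T))=B_{S,V}+\sum_{k'\in V}w\big(\ell_{d_{k'}}f\,e_{T\setminus\{k'\}}\big).
\end{equation}
Every set $T\setminus\{k'\}$ in the sum contains $k$. The sum is therefore a linear combination of symbols that are either stored by user $k$ or known to be zero. User $k$ subtracts it and obtains $B_{S,V}$. \qed

\section{Proof of Theorem \ref{thm:central}}\label{app:central}
\textit{Achievability.} Let $(t_r)$ attain the minimum in \eqref{eq:main}. Split each block of level $r$ into two parts, placed with the parameters $\lfloor t_r\rfloor$ and $\lceil t_r\rceil$, in proportions that average to $t_r$. Each user then stores $\sum_r\binom Nr\lambda_rt_rF/K\le MF$ bits. The effect of rounding the lengths vanishes as $F\to\infty$.

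For an integer $t$, the family of all $t$-sets is monotone, and $\binom{K-j}{t}$ of its members avoid $u_1,\dots,u_j$. Each piece is a fraction $1/\binom Kt$ of the part to which it belongs. By Lemma~\ref{lem:delivery}, every demand of type $s$ is served at the rate $\sum_r\lambda_r\rho_{r,s}(t_r)$. Averaging over $s$ gives \eqref{eq:main}. This rate is nondecreasing in $s$, so the worst case is $s=\min\{N,K\}$.

\textit{Converse.} We use the acyclic index coding bound, in the form used in \cite{WTP,YMA,WTJC}.

\begin{lemma}\label{lem:acyclic}
Fix an uncoded placement, the demands, and users $v_1,\dots,v_s$. Let $\mathcal B_j$ be the set of bits that are requested by $v_j$, are not requested by $v_1,\dots,v_{j-1}$, and are not stored by any of $v_1,\dots,v_j$. Let $\mathcal B=\bigcup_j\mathcal B_j$. A delivery with rate $R$ and error probability $P_e$ satisfies $RF\ge(1-P_e)|\mathcal B|-1$.
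\end{lemma}
\begin{proof}
Consider a decoder that is given $X$ and all the bits outside $\mathcal B$. The cache of $v_j$ contains no bit of $\mathcal B_j\cup\dots\cup\mathcal B_s$. Once the decoder has found $\mathcal B_1,\dots,\mathcal B_{j-1}$, it therefore knows this cache, and can imitate $v_j$ to find $\mathcal B_j$. It recovers all of $\mathcal B$ whenever all the users decode correctly. The bits of $\mathcal B$ are uniform and independent of the other bits, so Fano's inequality gives $|\mathcal B|\le RF+1+P_e|\mathcal B|$.
\end{proof}

For $j\in[1:K]$ and $t\in[0:K]$, let
\begin{equation}\label{eq:aj}
a_j(t)\triangleq\binom{K-j}{t}\Big/\binom Kt=\binom{K-t}{j}\Big/\binom Kj .
\end{equation}
The difference $a_j(t)-a_j(t+1)=\binom{K-t-1}{j-1}/\binom Kj$ is nonnegative and nonincreasing in $t$. Hence the linear interpolations of $a_j$ and of $\rho_{r,s}$ are convex and nonincreasing.

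Fix any uncoded placement. Let $\tau(b)$ be the number of users that store the bit $b$, and let $t_r$ be the average of $\tau(b)$ over the bits of level $r$ (with $t_r=0$ if $\lambda_r=0$). The cache constraints imply $\sum_r\binom Nr\lambda_rt_r\le KM$.

Draw $\bd$ from the symmetric distribution, and condition on its type $s$. Choose one user uniformly from each group, and list the chosen users in uniformly random order as $v_1,\dots,v_s$. The joint law of the tuples $(v_1,\dots,v_s)$ and $(d_{v_1},\dots,d_{v_s})$ is invariant under permutations of the users and, separately, under permutations of the files. These permutations act transitively on the pairs of tuples with distinct entries. The two tuples are therefore independent and uniform.

Let $b$ be a bit of a block $B_S$ of level $r$. The probability that $S$ contains $d_{v_j}$ but none of $d_{v_1},\dots,d_{v_{j-1}}$ is $\binom{N-j}{r-1}/\binom Nr$. The probability that none of $v_1,\dots,v_j$ stores $b$ is $a_j(\tau(b))$. Summing over $j$, we find that $b\in\mathcal B$ with probability $\rho_{r,s}(\tau(b))/\binom Nr$. There are $\binom Nr\lambda_rF$ bits of level $r$, so Jensen's inequality gives
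\begin{equation}
\mathbb E\big[\,|\mathcal B|\ \big|\ s\,\big]\ \ge\ F\sum_{r}\lambda_r\,\rho_{r,s}(t_r).
\end{equation}
By Lemma~\ref{lem:acyclic},
\begin{equation}
\mathbb E[R(\bd)]\ \ge\ (1-P_e)\sum_r\lambda_r\sum_s\pi_s\rho_{r,s}(t_r)-\frac1F .
\end{equation}
The vector $(t_r)$ is feasible in \eqref{eq:main}, so letting $F\to\infty$ and $P_e\to0$ proves the converse for the average rate. The worst-case rate is at least the average over the demands of type $\min\{N,K\}$, which completes the proof. \qed

\section{Proof of Theorem \ref{thm:multi}}\label{app:multi}
In the notation of \eqref{eq:aj}, the rate in \eqref{eq:multi} is $La_1(t)+(N-L)a_2(t)$.

\textit{Converse.} Choose an ordered pair $(v_1,v_2)$ of distinct users uniformly at random. Let $v_1$ request a uniformly random set of $L$ files, chosen independently of the pair. Let $v_2$ request a set that contains the other $N-L$ files, which is possible because $N-L\le L$. A bit $b$ lies in the set $\mathcal B$ of Lemma~\ref{lem:acyclic} with probability
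\[
\frac LN\,a_1(\tau(b))+\frac{N-L}{N}\,a_2(\tau(b)).
\]
The average of $\tau(b)$ over the $NF$ bits is at most $KM/N$. Since $a_1$ and $a_2$ are convex and nonincreasing, the lower bound follows as in Appendix~\ref{app:central}.

\textit{Achievability.} By memory-sharing, it suffices to treat integers $t<K$. Split file $i$ into equal pieces $W_{i,V}$, $|V|=t$, where $W_{i,V}$ is stored by the users in $V$. Let $D_k$ be the set of files requested by user $k$. We may assume that every file is requested, since discarding the others reduces $N$ and the claimed rate.

Let $\mathcal Q_m$ be the space of polynomials in $\FF[x]$ of degree less than $m$. Define
\begin{equation}
h_k\triangleq\prod_{i\notin D_k}(x-\alpha_i),\qquad w(pe_V)\triangleq\sum_{i=1}^Np(\alpha_i)W_{i,V}\quad(p\in\mathcal Q_N).
\end{equation}
Define $\delta$ by \eqref{eq:delta}, with $h_k$ in place of $\ell_{d_k}$. Let $\mathcal I$ be the span of all $\delta(fe_T)$ with $f\in\mathcal Q_L$ and $|T|=t+1$. The server sends the values of $w$ on a basis of $\mathcal I$.

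For $i\in D_k$, there is $f\in\mathcal Q_L$ such that $h_kf$ equals $1$ at $\alpha_i$ and vanishes at the other $N-1$ points. Then $w(h_kfe_V)=W_{i,V}$. For $k\notin V$, user $k$ recovers this piece from $w(\delta(fe_{V\cup\{k\}}))$, as in Step 3 of Appendix~\ref{app:scheme}.

It remains to bound $\dim\mathcal I$, which does not change if $\FF$ is extended. Since every file is requested, the $h_k$ have no common root. Over a large enough extension, some nontrivial linear combination of $h_2,\dots,h_K$ is therefore nonzero at all the roots of $h_1$. After an invertible linear change of $e_2,\dots,e_K$, we may thus assume that $h_1$ and $h_2$ are coprime.

Every $z=\sum_Vz_Ve_V\in\mathcal I$ has coefficients $z_V\in\mathcal Q_N$ and satisfies $\delta z=0$. We count dimensions in three steps.
\begin{enumerate}[label=\roman*.]
\item The coefficients $z_V$ with $V\cap\{1,2\}=\emptyset$ account for at most $N\binom{K-2}{t}$ dimensions.
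\item Suppose that these coefficients vanish. For each $(t-1)$-set $V'$ that avoids $\{1,2\}$, the coefficient of $e_{V'}$ in $\delta z$ gives $h_1z_{V'\cup\{1\}}+h_2z_{V'\cup\{2\}}=0$. Hence $z_{V'\cup\{2\}}\in h_1\mathcal Q_L$. These coefficients account for at most $L\binom{K-2}{t-1}$ further dimensions.
\item If they vanish too, then $z=e_1z'$, where $z'$ does not involve $e_1$. The part of $\delta z$ without $e_1$ is $h_1z'$, so $z=0$.
\end{enumerate}
Therefore
\begin{equation}
\dim\mathcal I\le N\binom{K-2}{t}+L\binom{K-2}{t-1}=L\binom{K-1}{t}+(N-L)\binom{K-2}{t}.
\end{equation}
Dividing by $\binom Kt$ gives the rate in \eqref{eq:multi}. \qed

\section{Proof of Theorem \ref{thm:dec}}\label{app:dec}
\textit{Achievability.} The length of $B_{S,V}$, divided by $F$, converges in probability to $\lambda_{|S|}p_V$. The probability that some piece exceeds the length \eqref{eq:mV} thus tends to zero.

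We claim that $V'\preceq V$ implies $p_{V'}\le p_V$. If all $\mu_k$ lie in $(0,1)$, this holds because $p_V=p_\emptyset\prod_{k\in V}\mu_k/(1-\mu_k)$ and the factors are nondecreasing in $k$. The general case follows by continuity. Hence $m_{r,V'}\le m_{r,V}$, and every family \eqref{eq:family} is monotone.

By Lemma~\ref{lem:delivery}, all the users recover their files. A set $V$ belongs to $\mathcal V_{r,|V|,i}$ for exactly $m_{r,V}$ values of $i$. Summing \eqref{eq:count} over $r$, $t$ and $i$, the number of symbols sent is
\begin{equation}
\sum_{r=1}^N\sum_{j=1}^s\binom{N-j}{r-1}\sum_{V:\ V\cap\{u_1,\dots,u_j\}=\emptyset}m_{r,V}.
\end{equation}
By \eqref{eq:pV},
\begin{equation}\label{eq:sum}
\sum_{V:\ V\cap\{u_1,\dots,u_j\}=\emptyset}p_V=\prod_{i=1}^j(1-\mu_{u_i}).
\end{equation}
Letting $F\to\infty$ and then $\varepsilon\to0$, the rate tends to the right-hand side of \eqref{eq:dec}.

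\textit{Converse.} For each realization of the placement, apply Lemma~\ref{lem:acyclic} with $v_j=u_j$. There are $\beta_jF$ bits that are requested by $u_j$ and not by $u_1,\dots,u_{j-1}$. The fraction of them stored by none of $u_1,\dots,u_j$ converges in probability to \eqref{eq:sum}. Thus $|\mathcal B|/F$ converges in probability to the right-hand side of \eqref{eq:dec}. The conditional error probability is at least $1-(RF+1)/|\mathcal B|$. For any smaller rate $R$, the error probability therefore stays bounded away from zero. \qed

\end{document}
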